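\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\San}{\mathcal{S}_{an}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bt}{\mathbf{t}}

\title{Holes of analytic monoids, Poincar\'e series and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

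\begin{abstract}
The divisors of functions on the resolution of a normal surface singularity form a monoid. We show that its holes encode arbitrary Diophantine equations, already for the minimal resolution of a hypersurface singularity whose link is a Seifert rational homology sphere. The examples are $\mu$-constant deformations of $z^n=x^{n+1}+y^{n+1}$ and of similar weighted homogeneous germs. For one such singularity, defined over $\Q$, no algorithm decides whether a linear family of cycles contains the divisor of a function. For every $n\geq 20$ the $\mu$-constant stratum carries infinitely many analytic Poincar\'e series, and some of them are not D-finite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity whose link is a rational homology sphere. Fix a good resolution $\widetilde X\to X$ with exceptional curves $\{E_v\}_{v\in\cV}$, and let $L$ be the lattice they generate. A nonzero function $f\in\cO_{X,o}$ has a vanishing order along each $E_v$, and these orders form a cycle $(f)_E\in L$. Such cycles are called \emph{principal}. They form the \emph{analytic monoid}
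$$\San\ \subset\ \cS:=\{l\in L\ :\ (l,E_v)\leq 0\ \text{ for all } v\in\cV\}.$$
We call the elements of $\cS\setminus\San$ its \emph{holes}. The same orders define a multi-index filtration of $\cO_{X,o}$, and with it the \emph{analytic Poincar\'e series} $\cP(\bt)$, see Section \ref{ss:def}. These two objects play the role that the value semigroup and its generating series play for a plane branch.

\subsection{}
The series $\cP$ has a topological counterpart $Z_0(\bt)$, which is read off from the resolution graph and determines the canonical Seiberg--Witten invariant of the link \cite{NJEMS}. L\'aszl\'o and Szil\'agyi \cite{LSz} express its reduction to the nodes through a non-normal affine monoid and modules over it. They prove that the holes of these are finite unions of translated faces, and they obtain from this a rational form of the series. Guided by plane curves, they propose such monoids as a link between the topology and the geometry of $(X,o)$.

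This raises the question whether the monoid of actual functions has a comparable finite description. One has $\cP=Z_0$ for rational singularities \cite{CDG}, and more generally for splice quotients \cite{NCL}, which include the weighted homogeneous singularities with rational homology sphere link. The equality can fail for hypersurfaces, as follows from \cite{LMN}.

The earlier work closest to ours is that of Cutkosky, Herzog and Reguera \cite{CHR}. They prove that the Hilbert series of the filtration is rational when $\mathrm{Pic}^0(\widetilde X)$ is semi-abelian, and they construct normal singularities for which it is irrational. In our setting $\mathrm{Pic}^0(\widetilde X)$ is a vector group, so their theorem covers only rational singularities. One could still hope for a finite description in the most favourable case: hypersurfaces with Seifert link which are equisingular to weighted homogeneous ones.

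\subsection{}
We show that even in this case the holes are as complicated as arbitrary polynomial equations. For a form $G(x,y,z)$ of degree $n+1$ such that $G_0:=G(x,y,0)$ is square-free, set
$$X_G:=\{z^n=G(x,y,z)\}\subset(\C^3,0).$$
This is a $\mu$-constant deformation of the weighted homogeneous singularity $X_{G_0}$. Its minimal resolution is good, and its graph is star-shaped and depends only on $n$. We always use this resolution. Write $\N=\Z_{\geq0}$.

\begin{thm}\label{thm:main}
For every $k\geq1$ there is an integer $n(k)$, with $n(1)=20$, having the following property. Let $n\geq n(k)$, let $G_0$ be any square-free binary form of degree $n+1$, and let $\theta$ be a positive integer. Then there are a form $G$ with $G(x,y,0)=G_0$ and an injective affine map
$$\iota:\N^k\times\N^{k(k+1)/2}\longrightarrow\cS,$$
independent of $\theta$, such that
$$\iota(a,b)\in\San(X_G)\quad\Longleftrightarrow\quad b_{rr'}=\theta\,a_ra_{r'}\ \text{ for all }1\leq r\leq r'\leq k .$$
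If $G_0$ is a product of linear forms over $\Q$, then $G$ can be chosen with rational coefficients.
\end{thm}

For $X_{G_0}$ the whole image of $\iota$ is principal. Thus a deformation which preserves the embedded topological type, and in particular the geometric genus, removes all of it except a Veronese variety. Conversely, nothing worse than polynomial conditions can occur for any singularity with rational homology sphere link (Proposition \ref{prop:upper}).

\subsection{}
A \emph{linear family} is a set $\{l^0+m_1l^1+\dots+m_rl^r: m_i\in\N\}$ with $l^i\in L$. A finite union of linear families is called \emph{semilinear}. The holes described in \cite{LSz} are semilinear. For the analytic monoid we obtain the following.

\begin{cor}\label{cor:dioph}
Let $V\subset\N^m$ be the solution set of a system of polynomial equations over $\Z$. For all large $n$ and all $G_0$ there are a form $G$ with $G(x,y,0)=G_0$, a semilinear set $\Lambda\subset\cS$ and an affine map which sends $\Lambda\cap\San(X_G)$ bijectively onto $V$.
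\end{cor}

\begin{cor}\label{cor:undec}
There is one singularity $X_G$, defined over $\Q$, with these properties.
\begin{enumerate}[(a)]
\item No algorithm decides whether a given linear family contains a principal cycle.
\item The subsets of $\N$ that are affine images of sets $\Lambda\cap\San$, with $\Lambda$ semilinear, are exactly the recursively enumerable sets.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:series}
Let $n\geq20$ and fix $G_0$. The singularities $X_G$ with $G(x,y,0)=G_0$ have infinitely many different analytic monoids and Poincar\'e series. For some of them $\cP$ is not D-finite; in particular it is neither rational nor algebraic.
\end{cor}

\subsection{}
The proof uses a plane model of $X_G$, in which principality becomes an Abel type condition on an infinitesimal neighbourhood of a line. Several ingredients come from elsewhere. The nonlinearity of effective loci in an additive Picard group is the mechanism behind the characteristic zero example of \cite{CHR}, and these loci are the images of the Abel maps of Nagy and N\'emethi \cite{NN}. The relations we use are a multiplicative form of the Reiss relations, cf.\ \cite{Gr}. The plane model is the classical parametrization of a monoid surface \cite{JLP}. To our recollection, Hilbert's tenth problem was applied to linear families of line bundles on projective varieties by Lesieutre. Our contribution is that all Diophantine sets occur, and that they occur on minimal resolutions of these hypersurfaces. Section \ref{ss:open} lists what we do not prove.

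\subsection{}
Section \ref{s:an} fixes notation and shows that the holes are always given by algebraic conditions. Section \ref{s:graph} describes the resolution of $X_G$, and Section \ref{s:crit} gives the criterion for principality. Theorem \ref{thm:main} is proved in Section \ref{s:proof} and its corollaries in Section \ref{s:cor}. An explicit example appears in Sections \ref{ex:1} and \ref{ex:2}.

\section{Analytic monoids and Poincar\'e series}\label{s:an}

\subsection{Definitions}\label{ss:def}
The anti-dual cycles $E_v^*\in L\otimes\Q$ are defined by $(E_v^*,E_w)=-\delta_{vw}$. All their coefficients are positive. For $l=\sum l_vE_v\in L$ put
$$\cF(l)=\{f\in\cO_{X,o}: f=0\text{ or }(f)_E\geq l\},\qquad \mathfrak h(l)=\dim\cO_{X,o}/\cF(l).$$
A complex vector space is not a finite union of proper subspaces. Therefore
\begin{equation}\label{eq:member}
l\in\San\quad\Longleftrightarrow\quad \cF(l)\neq\cF(l+E_v)\ \text{ for all }v\in\cV .
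\end{equation}
With $E_I=\sum_{v\in I}E_v$, the analytic Poincar\'e series is
$$\cP(\bt)=\sum_{l\in L}\mathfrak p(l)\,\bt^l,\qquad \mathfrak p(l)=\sum_{I\subset\cV}(-1)^{|I|+1}\mathfrak h(l+E_I).$$
It is the part of the equivariant series of \cite[Section 3.2]{LSz} that belongs to the trivial homology class. If $\cF(l)=\cF(l+E_v)$, the terms $I$ and $I\cup\{v\}$ cancel for all $I\not\ni v$. So $\cP$ is supported on $\San$, and it is an ordinary power series.

Fix a vertex $0\in\cV$ and set $\mathfrak d(l)=\dim\cF(l)/\cF(l+E_0)$. Choose an integer $C$ with $l_v\leq Cl_0$ for all $l\in\cS$ and all $v$. Then $\mathfrak d(l)=0$ as soon as $l_v>Cl_0$ for some $v$. Since $\mathfrak p(l)=\sum_{I\not\ni0}(-1)^{|I|}\mathfrak d(l+E_I)$, a telescoping sum gives, for $l\in\cS$,
\begin{equation}\label{eq:dp}
\mathfrak d(l)=\sum\mathfrak p(l'),\qquad\text{summed over }l'_0=l_0\text{ and } l_v\leq l'_v\leq Cl_0\ (v\neq0).
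\end{equation}

\subsection{The set of holes}
The next statement is not needed for Theorem \ref{thm:main}, but it shows that the theorem exhibits the worst possible behaviour. Its proof is a standard reduction to the Picard group of a fixed cycle, in the manner of \cite{CHR,NN}.

\begin{prop}\label{prop:upper}
Assume that the link is a rational homology sphere. There is an integer $N$ such that, on each of the finitely many translated faces
$$\cS_c=\{l\in\cS:\ \min(-(l,E_v),N)=c_v\text{ for all }v\},\qquad c\in\{0,\dots,N\}^{\cV},$$
the principal cycles are those lying in a Zariski constructible subset of $L\otimes\C$.
\end{prop}

\begin{proof}
For $l\in\cS$, the restriction sequence to $E_v\cong\mathbb P^1$ gives
\begin{equation}\label{eq:dv}
\dim\cF(l)/\cF(l+E_v)=1-(l,E_v)+h^1(\cO(-l))-h^1(\cO(-l-E_v)).
\end{equation}
Let $\mathcal L$ be one of the two line bundles on the right. Its degree on every $E_w$ is at least $-1$.

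Recall that $H^1(\widetilde X,\mathcal M)=0$ for a line bundle $\mathcal M$ with $\deg\mathcal M|_{E_w}\geq(K_{\widetilde X},E_w)$ for all $w$ \cite{La}. Choose $D>0$ with $-(D,E_w)>(K_{\widetilde X},E_w)$ for all $w$. Then $h^1(\mathcal L)=h^1(D,\mathcal L)$. Filtering $\mathcal L|_D$ by line bundles on the curves $E_w$, we see that this number is bounded independently of $l$. Take $N$ larger than the bound. Then \eqref{eq:dv} is positive whenever $c_v=N$.

Let $D_c$ be the part of $D$ supported on the curves with $c_w<N$. The kernel of $\mathcal L|_D\to\mathcal L|_{D_c}$ is filtered by line bundles on the other curves, and these have nonnegative degree if $N$ is large. Hence $h^1(\mathcal L)=h^1(D_c,\mathcal L)$ for $l\in\cS_c$.

The multidegree of $\mathcal L|_{D_c}$ is constant on $\cS_c$. Since the exceptional set is a tree of rational curves, $\mathrm{Pic}^0(D_c)$ is the vector group $H^1(\cO_{D_c})$. So $l\mapsto\mathcal L|_{D_c}$ is an affine map from $\cS_c$ to a coset of this group, and it extends to a complex affine map on $L\otimes\C$. On the coset, $h^1$ is constructible by semicontinuity. Now apply \eqref{eq:member} and \eqref{eq:dv}.
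\end{proof}

\section{The links and graphs of the singularities $X_G$}\label{s:graph}

\subsection{Equisingularity}\label{ss:eq}
Let $n\geq3$, and give $x,y,z$ the weights $n,n,n+1$. The polynomial $z^n-G_0$ is weighted homogeneous with an isolated singularity, and the remaining terms of $z^n-G$ have higher weight. Hence $X_G$ is an isolated, and therefore normal, singularity. The family $z^n=G(x,y,\epsilon z)$ has constant Milnor number $n^2(n-1)$. For $\epsilon\neq0$ its members are isomorphic to $X_G$, by the weighted scaling.

Multiplying $G$ by a constant does not change $X_G$ up to isomorphism. After a linear change of $x,y$ we may therefore assume
$$G_0(x,1)=\prod_{i=1}^{n+1}(x-x_i),\qquad x_i\ \text{distinct and nonzero}.$$
Then $G(x,1,z)=\prod_i(x-\gamma_i(z))$, with convergent series $\gamma_i$ such that $\gamma_i(0)=x_i$.

\subsection{The plane model}\label{ss:plane}
Regard $x,y,z$ as homogeneous coordinates on $\mathbb P^2$. In the chart $y=1$, the functions $u_i=x-\gamma_i(z)$ and $z$ are local coordinates at $(x_i,0)$. At each of these $n+1$ points blow up $n$ times, always on the strict transform of $\{u_i=0\}$. Call the resulting surface $W$. Let $E_0$ and $B$ be the strict transforms of $\{z=0\}$ and $\{G=0\}$, and let $E_{i,1},\dots,E_{i,n}$ be the exceptional curves over $(x_i,0)$.

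The order $v_{i,s}$ along $E_{i,s}$ is the monomial valuation with
$$v_{i,s}(z)=1,\qquad v_{i,s}(u_i)=s .$$
We apply it to forms by setting $y=1$. In particular $v_{i,s}(G)=s$.

Put $\lambda=z^n/G$. The blow-ups make the ideals $(z^n,u_i)$ invertible, so $[xz^n:yz^n:z^{n+1}:G]$ is a morphism $W\to\mathbb P^3$. The preimage of the plane at infinity is $B$. We obtain a proper morphism
$$\varphi=(\lambda x,\lambda y,\lambda z):W\setminus B\longrightarrow\{z^n=G\}\subset\C^3 .$$
It is birational, with inverse the projection from the origin. The fibre over the origin consists of $E_0$ and the curves $E_{i,s}$ with $s\leq n-1$. Their self-intersections are
$$E_0^2=1-(n+1)=-n,\qquad E_{i,s}^2=-2 .$$
Thus $\varphi$ is the minimal resolution of the germ $X_G$. The graph is star-shaped, with central vertex $E_0$ and $n+1$ legs $E_{i,1},\dots,E_{i,n-1}$. All curves are rational, so the link is a Seifert rational homology sphere. The cycle of the function $\lambda y$ is
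$$E_0^*=nE_0+\sum_{i,s}(n-s)E_{i,s}.$$

\subsection{A family of cycles}\label{ss:cycles}
Fix an integer $j$ with $2\leq j\leq(n+1)/2$. For $\nu\in\Z_{>0}^{n+1}$ consider
$$l(\nu)=E_0^*+n\sum_i\nu_iE_{i,j}^*,\qquad m=1+(n-j)\sum_i\nu_i .$$
Comparing intersection numbers with all exceptional curves gives
\begin{equation}\label{eq:lnu}
l(\nu)=mE_0^*+\sum_{i,s}\nu_i\min\{(n-j)s,\ j(n-s)\}\,E_{i,s}.
\end{equation}
In particular $l(\nu)$ is integral, and so $l(\nu)\in\cS$.

\section{Principal cycles}\label{s:crit}

\subsection{Restrictions of forms to a multiple line}\label{ss:ring}
Let $R=\C[z]/(z^j)$, and let $R_{\leq r}\subset R$ be the span of $1,z,\dots,z^r$. Consider the ring
$$\cA=\Big\{\sum_{r\geq0}c_rT^r\in R[[T]]\ :\ c_r\in R_{\leq r}\text{ for all }r\Big\}.$$
Its elements with constant term $1$ form a multiplicative group $\cU$. This group contains $1+T\,\C[[T]]$ and $1+T^jR[[T]]$.

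The elements of $\cA$ which are polynomials in $T$ of degree at most $d$ are exactly the reductions modulo $z^j$ of $F(1,T,Tz)$, where $F$ is a form of degree $d$. For instance,
\begin{equation}\label{eq:GU}
\prod_i(1-\gamma_iT)=G(1,T,Tz)\in\cU .
\end{equation}
To $\nu\in\Z_{>0}^{n+1}$ we attach
$$\Xi_\nu=\prod_i(1-\gamma_iT)^{(n-j)\nu_i}\in R[T].$$
A pair $(\alpha,\beta)\in\C\times R$ is a \emph{solution for $\nu$} if $(\alpha+\beta T)\,\Xi_\nu\in\cA$. Its \emph{initial part} is $(\alpha,\beta(0))\in\C^2$.

\subsection{The criterion}

\begin{prop}\label{prop:crit}
Let $l=l(\nu)$.
\begin{enumerate}[(a)]
\item The space $\cF(l)/\cF(l+E_0)$ embeds linearly into the space of initial parts of solutions for $\nu$.
\item If there is a solution with $\alpha x_i+\beta(0)\neq0$ for all $i$, then $l\in\San$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N\geq0$ set
$$e_i=N+(n-j)\nu_i,\qquad d=m+N(n+1)=1+\sum_ie_i .$$
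If $F$ is a form of degree $d$, then $f=\lambda^mF/G^N$ is a rational function on $W$. Its order along $E_0$ is at least $mn=l_0$, with equality if and only if $z\nmid F$. Moreover,
\begin{equation}\label{eq:vf}
v_{i,s}(f)=m(n-s)+v_{i,s}(F)-Ns\qquad(1\leq s\leq n).
\end{equation}

(a) The ideal $\cF(l+E_0)$ contains a power of the maximal ideal. So every class is represented by a polynomial $f\in\cF(l)$, say with homogeneous parts $f_r$. Its pull-back is $\sum_r\lambda^rf_r$. For large $N$ this equals $F'/G^{m+N}$ with a form $F'$. The order along $E_0$ shows that $z^{mn}$ divides $F'$. Hence $f=\lambda^mF/G^N$ as above.

By \eqref{eq:lnu} and \eqref{eq:vf} we have $v_{i,j}(F)\geq je_i$. So every monomial $z^\sigma u_i^\rho$ with $\sigma<j$ in the expansion of $F$ at $(x_i,0)$ has $\rho\geq e_i$. In other words, $(x-\gamma_i)^{e_i}$ divides $F(x,1,z)$ in $R[x]$. These monic polynomials are pairwise comaximal, and their degrees add up to $d-1$. Therefore
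\begin{equation}\label{eq:factor}
F(x,1,z)=(\alpha x+\beta)\prod_i(x-\gamma_i)^{e_i}\quad\text{in }R[x].
\end{equation}
Here $\beta\in R$, and $\alpha\in\C$ because it is the coefficient of $x^d$ in $F$. It follows that $(\alpha+\beta T)\prod_i(1-\gamma_iT)^{e_i}$ lies in $\cA$. By \eqref{eq:GU}, the pair $(\alpha,\beta)$ is a solution for $\nu$.

The pair does not change when $(F,N)$ is replaced by $(FG,N+1)$, and it depends linearly on $f$. Its initial part vanishes exactly when $z\mid F$, that is, when $f\in\cF(l+E_0)$.

\smallskip
(b) Choose $N\geq j\max_i\nu_i$. By \eqref{eq:GU} and the description of $\cA$, there is a form $F$ of degree $d$ satisfying \eqref{eq:factor}. We will add multiples of $z^j$ to $F$ so that, for every $i$:
\begin{enumerate}[(i)]
\item each monomial $z^\sigma u_i^\rho$ occurring in $F$ satisfies $\sigma+j\rho\geq je_i$ and $\sigma+n\rho\geq nN$;
\item the monomials $u_i^{e_i}$ and $z^{jn\nu_i}u_i^{N-j\nu_i}$ occur in $F$.
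\end{enumerate}

For $\sigma<j$, condition (i) holds by \eqref{eq:factor}, since $e_i\geq N$. The monomial $u_i^{e_i}$ occurs because $\alpha x_i+\beta(0)\neq0$. For $\sigma>nN$ there is nothing to require, since $je_i\leq nN$.

We treat $j\leq\sigma\leq nN$ in increasing order. Condition (i) asks that the coefficient of $z^\sigma$, a series in $u_i$, vanish to order at least
$$\rho_i=\max\{e_i-\lfloor\sigma/j\rfloor,\ N-\lfloor\sigma/n\rfloor\}.$$
If $\sigma=jn\nu_i$, then $\rho_i=N-j\nu_i$, and for (ii) we prescribe in addition that the coefficient of $u_i^{\rho_i}$ be $1$. Let $\varepsilon_i=1$ in this case and $\varepsilon_i=0$ otherwise. We claim that
\begin{equation}\label{eq:count}
e_i-\rho_i-\varepsilon_i\geq\frac{\sigma}{n+1}.
\end{equation}
Indeed, $e_i-\rho_i=\min\{\lfloor\sigma/j\rfloor,\ \lfloor\sigma/n\rfloor+(n-j)\nu_i\}$. The first entry is at least $\sigma/2j\geq\sigma/(n+1)$, and the second is at least $\sigma/n$. This settles the case $\varepsilon_i=0$. If $\varepsilon_i=1$, the left side of \eqref{eq:count} is $n\nu_i-1\geq j\nu_i=\sigma/n$.

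Summing \eqref{eq:count} over $i$, we see that at most $d-1-\sigma$ coefficients are prescribed. We may add $z^\sigma q(x)$ to $F(x,1,z)$, for any polynomial $q$ of degree at most $d-\sigma$. This leaves the lower powers of $z$ unchanged and adds $q(x_i+u_i)$ to the coefficient of $z^\sigma$. Hermite interpolation provides a suitable $q$. Thus (i) and (ii) can be achieved.

For $s\leq j$, condition (i) gives $\sigma+s\rho\geq se_i$. For $j\leq s\leq n$, a convex combination of its two inequalities gives $\sigma+s\rho\geq Ns+j\nu_i(n-s)$. The two monomials in (ii) attain these bounds. Hence
$$v_{i,s}(F)=Ns+\nu_i\min\{(n-j)s,\ j(n-s)\}\qquad(1\leq s\leq n).$$
By \eqref{eq:vf}, the function $f=\lambda^mF/G^N$ has order $0$ along the curves $E_{i,n}$. So it is regular on $W\setminus B$, and by normality it belongs to $\cO_{X,o}$. By \eqref{eq:lnu}, $(f)_E=l$.
\end{proof}

\begin{remark}\label{rk:wh}
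If $G=G_0$, the $\gamma_i$ are constants and $(1,0)$ is a solution for every $\nu$. So all cycles $l(\nu)$ are principal on $X_{G_0}$.
\end{remark}

\section{A Veronese variety in the analytic monoid}\label{s:proof}

\subsection{The quadratic relation}\label{ss:quad}
Choose integers $3\leq q_1<\dots<q_k$ such that $2q_k<3q_1$ and the sums $q_r+q_{r'}$, $r\leq r'$, are pairwise distinct. For example, take $q_r=2^{k+1}+2^r$. For $k=1$ we take $q_1=3$. Put
$$j=2q_k+1,\qquad J=z^{q_1}R .$$
Then $J^3=0$ and $q_k+1<2q_1$.

\begin{lemma}\label{lem:quad}
Let $\phi\in J\cap R_{\leq q_k}$ and $\psi\in J^2$, and put $\Theta=\exp(\phi T+\psi T^2/2)$.
\begin{enumerate}[(a)]
\item If $\psi=\phi^2$, then $(1-\phi T)\,\Theta=1$.
\item Suppose that $(\alpha+\beta T)\,\Theta\in\cA$, where $(\alpha,\beta)\in\C\times R$ and $(\alpha,\beta(0))\neq(0,0)$. Then $\psi=\phi^2$. If moreover $\phi\neq0$, then $\beta(0)=0$.
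\end{enumerate}
\end{lemma}

\begin{proof}
Since $J^3=0$, we have $\Theta=1+\phi T+\frac12(\phi^2+\psi)T^2$. This gives (a).

For (b), the coefficient of $T$ shows that $\ell:=\beta+\alpha\phi$ lies in $R_{\leq1}$. Note that $\ell(0)=\beta(0)$. The coefficients of $T^2$ and $T^3$ lie in $J\cap R_{\leq2}=0$ and $J^2\cap R_{\leq3}=0$, respectively. That is,
$$\ell\phi+\tfrac12\alpha(\psi-\phi^2)=0,\qquad \beta(\phi^2+\psi)=0 .$$
If $\alpha=0$, then $\ell=\beta$ is a unit, so $\phi=0$ and then $\psi=0$.

Now let $\alpha\neq0$. The first equation shows that $\ell\phi\in J^2$. If $\ell$ and $\phi$ were both nonzero, $\ell\phi$ would have order at most $q_k+1<2q_1$, which is impossible. Hence $\ell=0$ or $\phi=0$. In both cases $\psi=\phi^2$, and $\phi\neq0$ forces $\beta(0)=\ell(0)=0$.
\end{proof}

\subsection{Construction of $G$ and proof of Theorem \ref{thm:main}}\label{ss:constr}
Let $\Omega$ be the set of the indices $r$ and $rr'$, with $1\leq r\leq r'\leq k$. We write $w=(a,b)\in\N^\Omega$. Set
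$$n(k)=(|\Omega|+1)j-1 .$$
For $k=1$ this is $3\cdot7-1=20$. Let $n\geq n(k)$; in particular $j\leq(n+1)/2$. With $c_{rr}=1$ and $c_{rr'}=2$ for $r<r'$, define elements of $R[T]$ by
$$\xi_r=2z^{q_r}T,\qquad \xi_{rr'}=\frac{2(n-j)c_{rr'}}{\theta}\,z^{q_r+q_{r'}}T^2,\qquad \xi_0=-\sum_{\omega\in\Omega}\xi_\omega .$$

Split $\{1,\dots,n+1\}$ into sets $I_\omega$, $\omega\in\Omega\cup\{0\}$, each with at least $j$ elements. Let $g_\omega\in R[T]$ be obtained from
$$\exp(\xi_\omega)\prod_{i\in I_\omega}(1-x_iT)$$
by discarding the terms of degree greater than $|I_\omega|$ in $T$. The discarded terms are divisible by $T^j$, and so
\begin{equation}\label{eq:g}
g_\omega\in\exp(\xi_\omega)\cdot\cU,\qquad g_\omega\equiv\prod_{i\in I_\omega}(1-x_iT)\pmod z .
\end{equation}

The $\xi_\omega$ add up to zero. Hence $\prod_\omega g_\omega$ lies in $\cU$, and it is a polynomial of degree $n+1$ in $T$. By Section \ref{ss:ring} there is a form $G$ of degree $n+1$, of degree less than $j$ in $z$, with
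$$G(1,T,Tz)=\prod_\omega g_\omega\quad\text{in }R[T].$$
It satisfies $G(x,y,0)=G_0$, and its coefficients are rational if the $x_i$ are. By the uniqueness in Hensel's lemma, $\prod_{i\in I_\omega}(1-\gamma_iT)=g_\omega$ in $R[T]$.

For $w\in\N^\Omega$ put $\nu_i=1$ if $i\in I_0$, and $\nu_i=1+w_\omega$ if $i\in I_\omega$ with $\omega\in\Omega$. Define
$$\iota(w)=l(\nu).$$
This map is affine, injective and independent of $\theta$. By \eqref{eq:g},
$$\Xi_\nu\in\exp\Big((n-j)\sum_{\omega\in\Omega}w_\omega\xi_\omega\Big)\cdot\cU=\exp(\phi T+\psi T^2/2)\cdot\cU,$$
where
$$\phi=2(n-j)\sum_ra_rz^{q_r},\qquad \psi=\frac{4(n-j)^2}{\theta}\sum_{r\leq r'}c_{rr'}b_{rr'}z^{q_r+q_{r'}} .$$
The exponents $q_r+q_{r'}$ are distinct and smaller than $j$. Therefore $\psi=\phi^2$ holds exactly when $b_{rr'}=\theta a_ra_{r'}$ for all $r\leq r'$.

Suppose that these equations hold. By Lemma \ref{lem:quad}(a), the pair $(1,-\phi)$ is a solution for $\nu$. Since $x_i\neq0$ for all $i$, Proposition \ref{prop:crit}(b) gives $\iota(w)\in\San$.

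Suppose that they fail. By Lemma \ref{lem:quad}(b), every solution for $\nu$ has zero initial part. Proposition \ref{prop:crit}(a) gives $\mathfrak d(\iota(w))=0$, and so $\iota(w)\notin\San$. This proves Theorem \ref{thm:main}. \qed

\smallskip
If the equations hold and $w\neq0$, then $\phi\neq0$, and the initial parts of solutions lie on the line $\beta(0)=0$. We have thus also shown that, for $w\neq0$,
\begin{equation}\label{eq:ind}
\mathfrak d(\iota(a,b))=\begin{cases}1&\text{if } b_{rr'}=\theta a_ra_{r'}\text{ for all }r\leq r',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Example (part I)}\label{ex:1}
Take $k=\theta=1$, $j=7$ and $n=20$. Let $I_0$, $I_1$ and $I_{11}$ index the roots of $x^7+1$, $x^7-1$ and $x^7+2$, respectively. Then
\begin{gather*}
g_0=1-2z^3T-24z^6T^2+T^7,\qquad g_1=1+2z^3T+2z^6T^2-T^7,\\
g_{11}=1+26z^6T^2+2T^7 .
\end{gather*}
Multiplying these modulo $z^7$ leads to the singularity
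\begin{equation}\label{eq:ex}
z^{20}=(x^{14}-y^{14})(x^7+2y^7)+4x^6y^5z^3(x^7+2y^7)-26x^5y^3z^6(x^7-y^7).
\end{equation}
For $a,b\in\N$, the cycle
$$E_0^*+20\sum_{i\in I_0}E_{i,7}^*+20(1+a)\sum_{i\in I_1}E_{i,7}^*+20(1+b)\sum_{i\in I_{11}}E_{i,7}^*$$
is principal if and only if $b=a^2$.

\section{Diophantine sets and Poincar\'e series}\label{s:cor}

\subsection{Proof of Corollary \ref{cor:dioph}}\label{ss:dioph}
Let the system have unknowns $a_1,\dots,a_m$ and degree at most $d$. Introduce one new unknown for each monomial of degree between $2$ and $d$, together with an equation expressing it as a product of two unknowns of lower degree. The new unknowns take values in $\N$ and are determined by the old ones. Call the full list $a_1,\dots,a_k$.

The original equations are now linear in $a$. Each new equation becomes linear in $(a,b)$ once $a_ra_{r'}$ is replaced by $b_{rr'}$. The solutions in $\N^\Omega$ of this linear system form a semilinear set, which can be computed from the system \cite{GS}. Let $\Lambda$ be its image under the map $\iota$ of Theorem \ref{thm:main}, with $\theta=1$. Since $\iota$ is injective, $a_1,\dots,a_m$ are affine functions on $\Lambda$. They map $\Lambda\cap\San$ bijectively onto $V$. \qed

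\subsection{Proof of Corollary \ref{cor:undec}}
We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Mat}. There is a polynomial $U(p,e,y_1,\dots,y_r)$ over $\Z$ such that every recursively enumerable subset of $\N$ equals
$$M_e=\{p\in\N:\ U(p,e,y)=0\text{ for some }y\in\N^r\}$$
for some $e\in\N$. Apply Section \ref{ss:dioph} to the equation $U=0$, with $G_0=\prod_{i=1}^{n+1}(x-iy)$. We obtain one singularity $X_G$ over $\Q$.

Adding a linear equation which fixes $e$ gives a semilinear set $\Lambda_e$ such that $M_e$ is an affine image of $\Lambda_e\cap\San$. Fixing $p$ as well gives a computable finite union of linear families, which meets $\San$ exactly when $p\in M_e$. Since some $M_e$ is not recursive, (a) follows.

For (b) it remains to note that $\San$ is recursive, so that all the images in question are recursively enumerable. Indeed, $\cF(l)$ contains a computable power of the maximal ideal, and the valuations are explicit by Section \ref{ss:plane}. So $\mathfrak h(l)$ can be computed by linear algebra, and \eqref{eq:member} decides membership. \qed

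\subsection{Proof of Corollary \ref{cor:series}}
Take $k=1$. By Theorem \ref{thm:main}, different values of $\theta$ give different monoids. By \eqref{eq:ind} they give different functions $\mathfrak d$, hence different series by \eqref{eq:dp}. The graph has only finitely many automorphisms, so infinitely many remain distinct after any relabelling of the vertices.

A power series is \emph{D-finite} if, in each variable separately, it satisfies a nontrivial linear differential equation with polynomial coefficients. Algebraic series are D-finite. The class is closed under sums and products, and by \cite{Lip} under taking the diagonal in a pair of variables.

Let $\theta=1$ and suppose that $\cP$ is D-finite. Then so is
$$Q(\bt)=\cP(\bt)\prod_{v\neq0}(1-t_v)^{-1}=\sum_l\mathfrak q(l)\bt^l .$$
By \eqref{eq:dp} and inclusion--exclusion,
$$\mathfrak d(l)=\sum_{I\not\ni0}(-1)^{|I|}\mathfrak q(l^I),$$
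where $l^I_0=l_0$, $l^I_v=l_v-1$ for $v\in I$, and $l^I_v=Cl_0$ for the other $v$. For $l=\iota(a,b)$, each $l^I$ has the form $m^0+am^1+bm^2$ with fixed effective cycles $m^i$. We claim that
$$\Psi(\tau_1,\tau_2)=\sum_{a,b}\mathfrak q(m^0+am^1+bm^2)\,\tau_1^a\tau_2^b$$
is D-finite. Take new variables $\mathbf s$, and form the diagonal of
$$Q(\bt)\,\mathbf s^{m^0}(1-\tau_1\mathbf s^{m^1})^{-1}(1-\tau_2\mathbf s^{m^2})^{-1}$$
in all pairs $(s_v,t_v)$. The result is $\bt^{m^0}\Psi(\tau_1\bt^{m^1},\tau_2\bt^{m^2})$. In its differential equations with respect to $\tau_1$ and $\tau_2$, substitute $\tau_i\bt^{-m^i}$ for $\tau_i$. The coefficient of a suitable monomial in $\bt$ is then a nontrivial equation for $\Psi$. This proves the claim.

It follows that $\sum_{a,b}\mathfrak d(\iota(a,b))\tau_1^a\tau_2^b$ is D-finite. By \eqref{eq:ind}, this series is $\sum_a\tau_1^a\tau_2^{a^2}$ up to its constant term. Divide by $1-\tau_1$ and take the diagonal. We find that $\sum_a\tau^{a^2}$ is D-finite, so its coefficients satisfy a linear recurrence with polynomial coefficients. This is impossible, because they contain arbitrarily long runs of zeros without being eventually zero. \qed

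\section{Examples and analogies}

\subsection{Example (part II)}\label{ex:2}
The singularity \eqref{eq:ex} has the embedded topological type of $z^{20}=x^{21}+y^{21}$. Its Milnor number is $7600$ and its geometric genus is $\binom{20}{3}=1140$. The graded ring of the valuation of $E_0$ is the coordinate ring of $X_{G_0}$. So the reduction of $\cP$ to the unique node is
$$\frac{1-t^{420}}{(1-t^{20})^2(1-t^{21})},$$
which is the reduced topological series studied in \cite{LSz}. The full series, in the $400$ variables of the minimal resolution, is not D-finite.

For a plane branch, the embedded topological type determines the semigroup, and the holes are finite in number. For surfaces in $\C^3$ the example shows that this parallel can hold perfectly at the node and still fail completely along the legs.

\subsection{What is not proved}\label{ss:open}
The first homology of our links is nontrivial, so we make no claim about hypersurfaces with integral homology sphere link. The geometric genus is constant in our families. Hence the results do not decide whether the link determines the geometric genus among hypersurfaces with rational homology sphere link, as predicted in \cite{MN}. Finally, Corollary \ref{cor:undec} concerns linear families of cycles on one singularity. We do not know whether equality of the Poincar\'e series of two given singularities is decidable.

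\end{document}
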